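# CLASSIFICATION OF AMENABLE EQUIVALENCE RELATIONS BY THEIR BUNDLES OF QUASI-INVARIANT MEASURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a minimal, amenable, étale equivalence relation on the Cantor set and a continuous cocycle, we collect the solutions of the Radon–Nikodym problem at all temperatures into a bundle. We prove that this bundle is a complete invariant for finitary isomorphism, under an ergodicity hypothesis which holds for translation invariant lattice models and which can always be arranged by adding independent spins. The result extends to non-compact spaces such as countable Markov shifts.

## 1. Introduction

In [23], Renault studied the Radon–Nikodym problem for an approximately proper equivalence relation $R$ on a compact space $X$. Given a continuous real cocycle $c$, the problem is to find the probability measures which are quasi-invariant with derivative $e^{c}$. Bissacot, Exel, Frausino and Raszeja [3] carried this theory over to non-compact spaces, with countable Markov shifts in mind.

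In Statistical Mechanics $c$ is an energy difference, and one solves the problem for all of the cocycles $\beta c$ together. The solutions are the DLR measures, or equivalently the KMS states of the groupoid C\*-algebra [22]. They form a bundle of simplices
$$F=\{(\beta,\mu):\ \mu \text{ is a quasi-invariant probability with derivative } e^{\beta c}\},$$
the phase diagram of the system. Much is known about which bundles of KMS states can occur [4], [10]. We ask the opposite question: how much of $(R,c)$ can be recovered from the abstract bundle $F$?

For a single measure the answer is classical. By the theorems of Krieger [19] and of Connes, Feldman and Weiss [5], there is only one ergodic amenable relation of type III$_\lambda$ for each $\lambda\in(0,1]$. Following Hamachi and Keane [15] and del Junco and Şahin [7], Danilenko and del Junco [6] proved a *finitary* version for homeomorphisms, in which the orbit equivalence is a homeomorphism between $G_\delta$ sets of full measure. These results say nothing about a phase diagram, because the solutions at different temperatures are mutually singular and receive unrelated maps. The theorem of Giordano, Putnam and Skau [14] does treat many measures at once, but only invariant ones.

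Our main result, Theorem (7.3), says that $F$ determines $(R,c)$ outside a set which no solution charges. Suppose for instance that $R$ and $R'$ are minimal amenable relations on Cantor sets, and that their extreme solutions have ergodic skew products. For $\beta\ne0$ this is the type III$_1$ condition. Then every isomorphism of bundles $\theta:F\to F'$ comes from one isomorphism $\varphi$ of étale relations, defined on an invariant $G_\delta$ set carrying all solutions, such that
$$c'(\varphi x,\varphi y)=c(x,y)+h(x)-h(y)\quad\text{and}\quad \varphi_*(e^{\beta h}\mu)=\theta\mu,\qquad \forall\,(\beta,\mu)\in F.$$
The function $h$ is continuous and as small as one wishes. There is a version for integer valued cocycles in which $h=0$, and several parameters are allowed in place of $\beta$.

It follows that lattice models whose energy differences generate the same closed group are classified by their phase diagrams, whatever the lattice or the range of the interaction (8.3). For example, a single energy preserving finitary code turns the Ising model in a unit field into independent spins at every temperature. The Dyson chains with exponents $1<\alpha<2$, scaled to have the same critical point, are all isomorphic, and the chain with $\alpha=2$ is different. The ergodicity hypothesis disappears after stabilization (9.1). For Renault–Deaconu groupoids the invariant reduces to the pressure function (10.3).

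We follow the back and forth scheme of [6], and two of its steps require new arguments. The first is a Rokhlin lemma valid for all solutions at once (Section 4). Uniform results of this kind are known for invariant measures [18], [9], but here the Følner condition depends on $\beta$, so the construction has to estimate the temperature as it proceeds. The second is the construction of an open set whose measure is a prescribed *function* on $F$ (Section 6). This is elementary for one measure, while for independent coins it is the Bernoulli factory problem of Keane and O'Brien [16].

We do not address the existence of solutions. Our maps are also not required to commute with lattice translations.

## 2. Bundles of quasi-invariant measures

**2.1. Standing Hypothesis.** $X$ is a nonempty, zero-dimensional Polish space with a fixed compatible metric. $R$ is the orbit relation of a countable group $\Gamma$ of homeomorphisms of $X$, each having an open set of fixed points. We topologize $R$ so that each map $x\mapsto(\gamma x,x)$ is an open embedding. Finally, $\Lambda$ is a closed subgroup spanning $\mathbf R^d$, where $d\ge1$, and $c:R\to\Lambda$ is a continuous cocycle.

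Two elements of $\Gamma$ therefore agree on a clopen set. Every second countable étale equivalence relation on $X$ has this form: cover the complement of the diagonal by countably many bisections with disjoint clopen source and range, and extend them to involutions.

After a linear change of coordinates, $\Lambda=\mathbf Z^{d-l}\times\mathbf R^{l}$. We write $c_\gamma(x)=c(\gamma x,x)$, and we write $\beta t$ for the scalar product in $\mathbf R^d$. Spaces of finite measures carry the topology of convergence on bounded continuous functions. Some standard facts are collected in the Appendix.

**2.2. Definition.** Given $\beta\in\mathbf R^d$, a *$\beta$-solution* is a nonzero finite measure $\mu$ on $X$ such that
$$\mu(\gamma E)=\int_E e^{\beta c_\gamma}\,d\mu$$
for all $\gamma\in\Gamma$ and all Borel sets $E$. An element $t\in\Lambda$ is an *essential value* for $\mu$ if, whenever $\mu(E)>0$ and $W$ is a neighborhood of $t$, there is a $\gamma$ with
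$$\mu\{x\in E:\ \gamma x\in E,\ c_\gamma(x)\in W\}>0 .$$
We call $\mu$ *full* if it is ergodic and every element of $\Lambda$ is an essential value.

A full measure has no atoms, since $\Lambda\neq0$. When $d=1$ and $\beta\neq0$, being full means type III$_1$ if $\Lambda=\mathbf R$, and type III$_\lambda$ with $\lambda=e^{-|\beta|}$ if $\Lambda=\mathbf Z$.

**2.3. Definition.** A *system* $(X,R,c,F)$ consists of data as in (2.1) and a nonempty set $F$ of pairs $(\beta,\mu)$, with $\mu$ a $\beta$-solution, such that:

(i) $F_r=\{(\beta,\mu)\in F:|\beta|\le r\}$ is compact for every $r$;

(ii) the fiber of $F$ over each $\beta$ is convex, and for every extreme point $\mu$ of a fiber, $\mu$ is full and $R$ is $\mu$-hyperfinite;

(iii) there is a bounded continuous $u:X\to\Lambda$ with $\int e^{\beta u}d\mu=1$ on $F$;

(iv) for every nonempty open $U\subseteq X$ there is a $C$ with $\mu(U)\ge e^{-C(1+|\beta|)}$ on $F$.

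The system is *normalized* if one may take $u=0$.

By [5], hyperfiniteness in (ii) is the same as amenability. For the set of all probability solutions of a minimal relation on a compact space, everything except fullness and amenability is automatic (8.1).

We say that $\mu$ is *extreme* if it is an extreme point of its fiber. A Borel set is *negligible* if it is null for every measure in $F$. By (A.3) it is enough to test this on extreme measures.

Two operations produce new systems from old ones.

A *reduction* is the restriction to an invariant $G_\delta$ set with negligible complement. It does not change $F$ as a topological space (A.5). Any negligible $F_\sigma$ set can be removed by a reduction, and countably many successive reductions amount to a single one. We keep the same notation after a reduction.

A *perturbation* by a bounded continuous function $h:X\to\Lambda$ replaces $c$ and $F$ by
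$$c^h(x,y)=c(x,y)+h(x)-h(y),\qquad F^h=\{(\beta,e^{\beta h}\mu):(\beta,\mu)\in F\}.$$
The natural map $F\to F^h$ is a homeomorphism which is affine on fibers. Fullness is preserved by (A.1).

**2.4. Definition.** Consider two normalized systems with the same group $\Lambda$.

(i) An *isomorphism of bundles* is a homeomorphism $F\to F'$ of the form $(\beta,\mu)\mapsto(\beta,\theta\mu)$ which is affine on each fiber.

(ii) A *finitary isomorphism* consists of reductions $X_0\subseteq X$ and $X_0'\subseteq X'$, a homeomorphism $\varphi:X_0\to X'_0$, and a bounded continuous $h:X_0\to\Lambda$, with the following properties. The map $\varphi\times\varphi$ is a homeomorphism from $R|_{X_0}$ onto $R'|_{X'_0}$. One has $c'(\varphi x,\varphi y)=c^h(x,y)$. The map $(\beta,\mu)\mapsto(\beta,\varphi_*(e^{\beta h}\mu))$ sends $F$ onto $F'$.

By the preceding remarks, the last map is an isomorphism of bundles. We say that $(\varphi,h)$ *implements* it.

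## 3. Towers and castles

By a *bisection* we mean a homeomorphism between open subsets of $X$ which agrees near each point with an element of $\Gamma$.

**3.1. Definition.** A *tower* consists of disjoint nonempty clopen sets $P_1,\dots,P_n$, called its *cells*, and bisections $\tau_j:P_1\to P_j$, with $\tau_1=\mathrm{id}$. Its *base* is $P_1$, its *columns* are the tuples $(\tau_1x,\dots,\tau_nx)$, and its *transitions* are the maps $\tau_j\tau_i^{-1}$.

A *castle* $\mathcal C$ is a countable family of towers whose cells partition $X$. Its columns are the classes of an equivalence relation $S(\mathcal C)$, and such relations are called *elementary*. A castle $\mathcal D$ *refines* $\mathcal C$ if every cell of $\mathcal D$ lies in a cell of $\mathcal C$, and every transition of $\mathcal C$, restricted to a cell of $\mathcal D$ in its domain, is a transition of $\mathcal D$.

Elementary relations are open in $R$, and they are proper in the sense of [3].

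**3.2. Lemma.** *Let $S\subseteq R$ be an equivalence relation. Suppose that each $S$-class is a column of some tower all of whose columns are $S$-classes. Then $S$ is elementary.*

*Moreover, given $\delta>0$ and a castle $\mathcal C$ with $S(\mathcal C)\subseteq S$, there is a castle $\mathcal D$ refining $\mathcal C$ such that $S(\mathcal D)=S$, all cells have diameter less than $\delta$, and $c(\tau x,x)$ has oscillation less than $\delta$ for every transition $\tau$. If $c$ is locally constant on $S$, these functions may be taken to be constant.*

*Proof.* Each class is a column of a tower as in the hypothesis. Shrink the base of that tower around the given column. Since $c$ is continuous and two bisections agree on an open set, we can meet the finitely many requirements concerning this tower, including the refinement condition.

The union of the cells of each such tower is an $S$-invariant clopen set, and countably many of these sets cover $X$. Subtract from each one its predecessors and discard the empty towers. The first assertion is the case $\mathcal C=\{X\}$. $\square$

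Let $\mathcal O$ be a set of $n$-tuples of distinct, mutually equivalent points. We call it *open* if $\{x:(x,\gamma_2x,\dots,\gamma_nx)\in\mathcal O\}$ is open for all $\gamma_2,\dots,\gamma_n\in\Gamma$.

**3.3. Lemma.** *If $\mathcal O$ is open, there is a countable family of disjoint towers, with columns in $\mathcal O$, whose union meets every tuple in $\mathcal O$.*

*Proof.* By second countability, $\mathcal O$ is the set of columns of a sequence of towers. From each tower in turn keep only those columns which avoid all the columns kept earlier. At each stage this is a clopen condition. $\square$

## 4. Amenable relations are approximately proper

▶ Throughout this section we fix a system $(X,R,c,F)$.

We first show that the temperature can be read off a sample point, with uniform accuracy.

**4.1. Lemma.** *Given $r,\delta>0$, there is a locally constant $b:X\to\mathbf R^d$ such that*
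$$\mu\{x:|b(x)-\beta|>\delta\}<\delta,\qquad\forall\,(\beta,\mu)\in F_r .$$

*Proof.* We begin with a Borel function which makes no error. Let $B=\Lambda\cap[-1,1]^d$, and restrict to $X\times B$ the relation $(x,t)\sim(\gamma x,t-c_\gamma(x))$. For $(\beta,\mu)\in F$, let $m_\mu$ be the normalization of $\mu\otimes e^{\beta t}dt$ on $X\times B$, where $dt$ is Haar measure. This measure is invariant. If $\mu$ is extreme it is also ergodic, by (A.1).

By (A.2) there is a Borel map $z\mapsto e_z$ with $e_z=m_\mu$ for $m_\mu$-almost every $z$, for all extreme $\mu$. The marginal of $m_\mu$ on $B$ is a continuous injective function of $\beta$, and this function has a Borel left inverse. So there is a Borel map $g$ from $X\times B$ to the ball of radius $r$ such that $g=\beta$ holds $m_\mu$-almost everywhere, for all extreme $(\beta,\mu)\in F_r$.

Let $b_\infty(x)$ be the Haar average of $g(x,t)$ over $t\in B$. By Fubini's Theorem and (A.3), $b_\infty=\beta$ holds $\mu$-almost everywhere, for all $(\beta,\mu)\in F_r$.

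Now let $\mathcal B$ be the convex set of locally constant maps $X\to\mathbf R^d$ with finite range, and put
$$L(b;\beta,\mu)=\int|b-\beta|^2\,d\mu .$$
This is convex in $b$ and continuous on $F_r$. If $\omega$ is a probability measure on $F_r$ and $\bar\mu=\int\mu\,d\omega$, then
$$\inf_{b\in\mathcal B}\int L(b;\cdot)\,d\omega=\inf_{b\in\mathcal B}\int|b-b_\infty|^2\,d\bar\mu=0 .$$
By (A.6) some $b\in\mathcal B$ has $L(b;\cdot)<\delta^3$ on $F_r$. Chebyshev's inequality completes the proof. $\square$

The next proof is a form of the exhaustion argument of [5], with a more accurate estimate of $\beta$ at each step.

**4.2. Proposition.** *Given a finite set $K\subseteq\Gamma$ and $r,\varepsilon>0$, there is an elementary relation $S$ such that*
$$\mu\{x:(\gamma x,x)\notin S\}<\varepsilon,\qquad\forall\,\gamma\in K,\quad\forall\,(\beta,\mu)\in F_r. \tag{4.2.1}$$

*Proof.* Assume that $K=K^{-1}$, and fix $\eta>0$. By second countability we may choose clopen sets $A_n$, finite sets $T_n\subseteq\Gamma$ containing $1$, and numbers $M_n$, for $n\geq 1$, such that:

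- the sets $gA_n$, for $g\in T_n$, are pairwise disjoint;
- $|c_g|\le M_n$ on $A_n$, for all $g\in T_n\cup KT_n$;
- whenever $T$ is a finite subset of an $R$-class and $x\in T$, there are infinitely many $n$ with $x\in A_n$ and $T_nx=T$.

Choose $0<\delta_n\le2^{-n}$ so small that
$$e^{2\delta_nM_n}\le2\quad\text{and}\quad 2|K||T_n|e^{rM_n}\delta_n\le2^{-n}\eta ,$$
and let $b_n$ be given by (4.1) for $r$ and $\delta_n$.

We build clopen sets $\emptyset=W_0\subseteq W_1\subseteq\cdots$. Given $W_{n-1}$, put, for $x\in A_n$,
$$v_n(\beta,x)=\sum_{g\in T_n}e^{\beta c_g(x)},\qquad \partial_n(\beta,x)=\sum_{(\gamma,g)}\big(e^{\beta c_g(x)}+e^{\beta c_{\gamma g}(x)}\big).$$
The second sum runs over the pairs in $K\times T_n$ with $\gamma gx\notin T_nx\cup W_{n-1}$. Let $\rho_n=\partial_n/v_n$. Moving $\beta$ by at most $\delta_n$ changes $\rho_n$ by a factor of at most $2$.

The function $x\mapsto\rho_n(b_n(x),x)$ is continuous on $A_n$. By (A.5) there is a clopen set $A_n^*\subseteq A_n$ on which it is less than $2\eta$, and which contains every point where it is at most $\eta$. Set
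$$B_n=\{x\in A_n^*:T_nx\cap W_{n-1}=\emptyset\},\qquad W_n=W_{n-1}\cup T_nB_n .$$

We claim that $Z=X\setminus\bigcup_nW_n$ is null for every measure in $F_r$. Otherwise $\mu(Z)>0$ for some extreme $(\beta,\mu)\in F_r$. Write $R$, modulo $\mu$, as an increasing union of finite Borel relations $S_k$. For $y\in Z$ let
$$u_k(y)=\sum_{\gamma\in K:\ \gamma y\in Z\setminus S_k(y)}\big(1+e^{\beta c_\gamma(y)}\big).$$
Dominated convergence gives $\int_Zu_k\,d\mu\to0$. Let $\bar u_k(x)$ be the average of $u_k(y)$ over $y\in S_k(x)\cap Z$, with weights $e^{\beta c(y,x)}$. This is a conditional expectation of $u_k$, so it has the same integral over $Z$.

Using also the Borel–Cantelli Lemma, we find $k$ and $x\in Z$ such that $\bar u_k(x)<\eta/2$, and $|b_n(x)-\beta|\le\delta_n$ for all large $n$. Put $T=S_k(x)\cap Z$, and take a large $n$ with $x\in A_n$, $T_nx=T$, and $KT\setminus Z\subseteq W_{n-1}$. Then $\rho_n(\beta,x)=\bar u_k(x)$, so $\rho_n(b_n(x),x)\le\eta$. Hence $x\in B_n$, contradicting $x\in Z$. This proves the claim.

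By (A.4) there is an $N$ with $\mu(X\setminus W_N)<\eta$ on $F_r$. Let $S$ be the elementary relation whose classes are the sets $T_nx$, for $n\le N$ and $x\in B_n$, and the singletons outside $W_N$.

Suppose that $y\in W_N$, $\gamma\in K$, and $(\gamma y,y)\notin S$. Let $n$ be the first index for which $W_n$ contains $y$ or $\gamma y$. That point equals $gx$ for some $g\in T_n$ and $x\in B_n$. If $y=gx$, the pair $(\gamma,g)$ occurs in $\partial_n(\beta,x)$. If $\gamma y=gx$, the pair $(\gamma^{-1},g)$ occurs there. In both cases $\partial_n(\beta,x)$ contains the term $e^{\beta c(y,x)}$. Therefore
$$\mu\{y:(\gamma y,y)\notin S\}\le\eta+\sum_{n\le N}\int_{B_n}\partial_n(\beta,x)\,d\mu(x).$$

On the part of $B_n$ where $|b_n-\beta|\le\delta_n$ we have $\partial_n\le4\eta v_n$, and $\sum_{n\le N}\int_{B_n}v_n\,d\mu=\mu(W_N)$. The rest of $B_n$ contributes at most $2^{-n}\eta$. So the right-hand side is at most $(4\mu(X)+2)\eta$. Since $\mu(X)$ is bounded on $F_r$, it suffices to take $\eta$ small. $\square$

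**4.3. Corollary.** *In (4.2) one may require that $S$ contain a given elementary relation $S_0$.*

*Proof.* Let $\eta>0$. By (A.4) there is a finite $K_1\supseteq K$ such that $\mu\{x:S_0(x)\not\subseteq K_1x\}<\eta$ on $F_r$. Let $S_1$ be given by (4.2) for $K_1$, $r$ and $\eta/|K_1|$. The set
$$G=\{x:S_0(x)\subseteq S_1(x)\}$$
is clopen and $S_0$-invariant, and $\mu(X\setminus G)<2\eta$ on $F_r$. By (3.2), the relation $S=S_1|_G\cup S_0$ is elementary.

If $(\gamma x,x)\notin S$, then $(\gamma x,x)\notin S_1$, or $x\notin G$, or $\gamma x\notin G$. For any $M$, the last event has measure at most
$$\mu\{|c_\gamma|\ge M\}+2\eta e^{rM}.$$
By (A.4) the first term is small on $F_r$, for all $\gamma\in K$, when $M$ is large. Choosing first $M$ and then $\eta$ gives (4.2.1). $\square$

**4.4. Remark.** Fix finite sets $K_n$ increasing to $\Gamma$. Call an elementary relation *$n$-good* if it satisfies (4.2.1) for $K_n$, $r=n$ and $\varepsilon=2^{-n}$. Suppose that $S_1\subseteq S_2\subseteq\cdots$ are elementary, and that $S_n$ is $n$-good for infinitely many $n$. Then each closed set $\{x:(\gamma x,x)\notin\bigcup_nS_n\}$ is negligible, so $R=\bigcup_nS_n$ after a reduction. Such sequences exist by (4.3). Thus every system has an approximately proper reduction.

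## 5. Discrete cocycles

Let $Q=\mathbf Z^{d-l}\times\mathbf Q^{l}$. This is a dense subgroup of $\Lambda$, to which we give the discrete topology.

**5.1. Definition.** A system is *discrete* if $c$ is locally constant with values in $Q$ and, for every extreme $\mu$, each $q\in Q$ is an essential value of $c$ as a cocycle into the discrete group $Q$. A castle is *flat* for $c$ if $c(\tau x,x)$ is a constant belonging to $Q$, for each transition $\tau$.

When $\Lambda=\mathbf Z^d$, every system is discrete.

**5.2. Proposition.** *Given a system and $\varepsilon>0$, there is, after a reduction, a continuous $h:X\to\Lambda$ with $|h|\le\varepsilon$ such that $(X,R,c^h,F^h)$ is discrete.*

*Proof.* Let $q_1,q_2,\dots$ list each nonzero element of $Q$ infinitely often, and put $\varepsilon_n=2^{-n-1}\varepsilon$. Starting from $c_0=c$ and $\mathcal C_0=\{X\}$, we construct perturbations $c_n$ of $c$ and castles $\mathcal C_n$, with $\mathcal C_n$ flat for $c_n$. Each step has two parts.

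First, apply (3.3) to the pairs $(x,y)$ of distinct equivalent points which lie in the same base of $\mathcal C_{n-1}$ and satisfy $|c_{n-1}(y,x)-q_n|<\varepsilon_n$. The uncovered part of a base contains no such pair. It is therefore negligible, because $q_n\ne0$ is an essential value for every extreme measure. After a reduction, the union of the bases splits into clopen sets $A^0$ and $A^1$, joined by a bisection $\sigma:A^0\to A^1$ which preserves each base.

Define $k=0$ on $A^0$ and $k(\sigma x)=q_n-c_{n-1}(\sigma x,x)$ on $A^1$, and extend $k$ to an $S(\mathcal C_{n-1})$-invariant function on $X$. Then $|k|<\varepsilon_n$. The cocycle $c^*=c_{n-1}^{\,k}$ is locally constant and $Q$-valued on the elementary relation $S^+$ generated by $S(\mathcal C_{n-1})$ and $\sigma$. Conjugating $\sigma$ by the transitions of the flat castle $\mathcal C_{n-1}$, we obtain:

(5.2.1) Every cell $P$ of $\mathcal C_{n-1}$ splits as $P^0\sqcup P^1$, with a bisection $\sigma_P:P^0\to P^1$ such that $c^*(\sigma_Px,x)=q_n$.

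Second, use (3.2) to choose a castle for $S^+$ which refines $\mathcal C_{n-1}$ and is flat for $c^*$. By (4.3) and (3.2) it has a refinement $\mathcal C_n$ such that $S(\mathcal C_n)$ is $n$-good, the cells have diameter less than $2^{-n}$, and $c^*$ oscillates by less than $\varepsilon_n/2$ along each transition.

A tower of $\mathcal C_n$, with base $A$, splits into subtowers whose columns are $S^+$-classes. Choose one cell $P$ in each subtower, with $A$ among those chosen, and let $\tau_P:A\to P$ be the transition. Pick $q_P\in Q$ within $\varepsilon_n$ of all values of $c^*(\tau_Px,x)$, taking $q_A=0$. Define
$$k'(\tau_Px)=q_P-c^*(\tau_Px,x),$$
and extend $k'$ to an $S^+$-invariant function. Put $h_n=k+k'$ and $c_n=c_{n-1}^{\,h_n}$. Then $\mathcal C_n$ is flat for $c_n$, and $c_n=c^*$ on $S^+$. This completes the step.

Let $h=\sum_nh_n$, so that $h$ is continuous and $|h|\le\varepsilon$. Since $h_m$ is $S(\mathcal C_n)$-invariant for $m>n$, we have $c^h=c_n$ on $S(\mathcal C_n)$. After the reduction in (4.4), $c^h$ is therefore locally constant and $Q$-valued, and (5.2.1) holds for $c^h$.

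Finally, let $(\beta,\nu)\in F^h$, let $\nu(E)>0$, and let $q\in Q$ be nonzero. The cells generate the Borel $\sigma$-algebra. By martingale convergence there are an $n$ with $q_n=q$ and a cell $P$ of $\mathcal C_{n-1}$ such that
$$(1+e^{-\beta q})\,\nu(P\setminus E)<\frac{\nu(P)}{1+e^{\beta q}}=\nu(P^0).$$
The left-hand side bounds the measure of the set of $x\in P^0$ for which $x$ or $\sigma_Px$ lies outside $E$. So $q$ is an essential value in the discrete sense. $\square$

## 6. Existence of sets with prescribed measures

▶ Up to (6.4) we fix a discrete system $(X,R,c,F)$.

On $Y=X\times Q\times\mathbf N$ consider the equivalence relation
$$(x,q,n)\sim(y,\,q-c(y,x),\,m),\qquad (y,x)\in R,\quad n,m\in\mathbf N .$$
It is generated by $\Gamma$ and the finite permutations of $\mathbf N$, and Section 3 applies to it. For $(\beta,\mu)\in F$, let $\tilde\mu$ be the measure equal to $e^{\beta q}\mu$ on each slice $X\times\{q\}\times\{n\}$. It is invariant, and by (A.1) it is ergodic when $\mu$ is extreme. For an open set $U\subseteq Y$, define a function on $F$ by
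$$\hat U(\beta,\mu)=\tilde\mu(U).$$
Countably many open sets can always be made disjoint by relabeling the last coordinate. This is done by bisections and does not change their functions.

Let $\mathrm{Aff}(F)$ be the space of continuous real functions on $F$ which are affine on each fiber. Call $f\in\mathrm{Aff}(F)$ *tame* if $f\ge e^{-C(1+|\beta|)}$ for some $C$. A *block* is a clopen subset of $Y$ meeting only finitely many slices. If $U$ is a block, then $\hat U\in\mathrm{Aff}(F)$.

**6.1. Lemma.** *Given open sets $U,V\subseteq Y$, there are clopen sets $U_1\subseteq U_2\subseteq\cdots\subseteq U$ and a bisection $\psi$ from $U_\infty=\bigcup_nU_n$ into $V$, such that each $\psi(U_n)$ is clopen and*
$$\hat U_\infty=\min(\hat U,\hat V)\quad\text{at every extreme measure.}$$
*If $\hat U=\hat V<\infty$ on $F$, then after a reduction $\psi$ maps $U$ onto $V$.*

*Proof.* We may assume that $U$ and $V$ are disjoint. Apply (3.3) to the equivalent pairs in $U\times V$, and let $U_n$ be the union of the first $n$ bases. No point of $U\setminus U_\infty$ is equivalent to a point of $V\setminus\psi(U_\infty)$. So one of these sets is null whenever $\tilde\mu$ is ergodic, which gives the formula.

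In the last case both sets are null. Their projections to $X$ are then negligible $F_\sigma$ sets, and we remove them. $\square$

**6.2. Lemma.** *Given a strictly positive $f\in\mathrm{Aff}(F)$ and $r,\eta>0$, there is a block $U$ with $|\hat U-f|<\eta$ on $F_r$.*

*Proof.* Let $\mathcal V$ be the real span of the functions $e^{\beta q}\mu(A)$, with $q\in Q$ and $A\subseteq X$ clopen. We first approximate $f$, uniformly on $F_r$, by members of $\mathcal V$.

On a given fiber the functions $\mu(A)$ separate points, and their closed span contains $1$ by (2.3.iii) and (A.5). By (A.3), some linear combination of them is close to $f$ on that fiber. Since $F_r$ is compact, it remains close to $f$ on the nearby fibers. A partition of unity in $\beta$ now gives an approximation $\sum_j\chi_j(\beta)g_j$, with $g_j\in\mathcal V$. By the Stone–Weierstrass Theorem, each $\chi_j$ may be replaced by a linear combination of the functions $e^{\beta q}$.

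Next we approximate members of $\mathcal V$ by differences $\hat V-\hat W$, where $V$ and $W$ are blocks. It is enough to treat $e^{\beta q}\mu(A)/m$, for an integer $m\ge1$. Apply (3.3) to the $m$-tuples of distinct equivalent points of $A\times\{q\}\times\{0\}$.

The uncovered set is null for every extreme $\mu$. Otherwise, as $\mu$ has no atoms, it would split into $m$ parts of positive measure, and by ergodicity some class would meet all of them. So the union of the bases has measure $e^{\beta q}\mu(A)/m$. By (A.4), a finite union of bases approximates this function uniformly on $F_r$.

We may assume that $\eta<\min_{F_r}f$. Choose blocks with $|\hat V-\hat W-f|<\eta/2$ on $F_r$, so that $\hat W<\hat V$ there. Apply (6.1) to $W$ and $V$. Then $\hat W_n$ increases to $\hat W$ on $F_r$ by (A.3), and uniformly by (A.4). Take $U=V\setminus\psi(W_n)$, with $n$ large. $\square$

As in [16], we obtain an exact realization by repeatedly removing a definite fraction of what is left. The difficulty is to avoid overshooting as $\beta\to\infty$.

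**6.3. Theorem.** *Every tame $f\in\mathrm{Aff}(F)$ equals $\hat U$ for some open set $U\subseteq Y$.*

*Proof.* We claim that for every $r$ there is a block $U$ such that
$$\hat U\le\tfrac23f\ \text{ on }F,\qquad \hat U>\tfrac14f\ \text{ on }F_r. \tag{6.3.1}$$
Let $f\ge e^{-C(1+|\beta|)}$. By (6.2), choose a block $V$ with $\hat V>f/3$ on $F_r$.

Fix an integer $N\geq1$, and let $T$ consist of the $2d$ vectors $\pm Ne_j$, where the $e_j$ form the standard basis. Call a clopen set $A\subseteq X$ *thin* if for each $t\in T$ some $\gamma_t\in\Gamma$ satisfies $c_{\gamma_t}=t$ on $A$. Each $t$ is an essential value, so countably many thin sets cover $X$ up to a negligible set. If $A$ is thin, then $e^{\beta t}\mu(A)=\mu(\gamma_tA)\le\mu(X)$ for all $t\in T$. With $u$ as in (2.3.iii), this gives
$$\mu(A)\le e^{-N|\beta|/\sqrt d}\,e^{\|u\|_\infty|\beta|}.$$

By (A.4) we may replace $V$ by its part lying over finitely many thin sets, keeping $\hat V>f/3$ on $F_r$. The slices met by $V$ were fixed before $N$. So, if $N$ was taken large enough, then $\hat V\le Me^{-(C+1)|\beta|}$ for some $M$. Consequently $\hat V\le\frac23f$ outside $F_{r'}$, for some $r'\ge r$.

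It remains to control the range $|\beta|\le r'$. By (6.2), choose a block $W$ with $f/3<\hat W<2f/3$ on $F_{r'}$, and apply (6.1) to $V$ and $W$. The resulting blocks $V_n$ satisfy
$$\hat V_n\le\min(\hat V,\hat W)\le\tfrac23f\quad\text{on all of }F.$$
Also $\hat V_\infty\ge f/3$ at the extreme measures of $F_r$, hence on $F_r$ by (A.3). By (A.4), $U=V_n$ satisfies (6.3.1) for large $n$.

Now put $f_0=f$ and $f_n=f_{n-1}-\hat U^{(n)}$, where $U^{(n)}$ satisfies (6.3.1) for $f_{n-1}$ and $r=n$. Each $f_n$ is tame, because $f_n\ge f_{n-1}/3$. Moreover $f_n\le\frac34f_{n-1}$ on $F_n$, so $f_n\to0$ pointwise. The disjoint union of the $U^{(n)}$ is the required set. $\square$

For a single measure, the following statements are Lemmas 1.2 and 2.3 of [6].

**6.4. Corollary.** *Let $A,B\subseteq X$ be clopen.*

*(i) Suppose that $\mu(A)=\sum_jf_j$ on $F$, for countably many tame functions $f_j$. Then, after a reduction, $A$ has a clopen partition $\{A_j\}$ with $\mu(A_j)=f_j$ on $F$.*

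*(ii) Suppose that $\mu(B)=e^{\beta q}\mu(A)$ on $F$, where $q\in Q$. Then, after a reduction, there is a bisection $\tau$ from $A$ onto $B$ with $c(\tau x,x)=q$.*

*Proof.* For (i), choose disjoint open sets $U^j$ with $\hat U^j=f_j$, by (6.3). Apply the last part of (6.1) to $\bigcup_jU^j$ and $A\times\{0\}\times\{0\}$. The images of the $U^j$ form an open, hence clopen, partition. For (ii), apply it to $A\times\{q\}\times\{0\}$ and $B\times\{0\}\times\{0\}$. $\square$

The perturbation in (5.2) changes total masses. We can now restore all of them at once.

**6.5. Proposition.** *If the system in (5.2) is normalized, then $h$ may be chosen so that $(X,R,c^h,F^h)$ is both discrete and normalized.*

*Proof.* If $l=0$, take $h=0$. Otherwise fix a small rational $s\in(0,1)$, and let $h_1$ be given by (5.2), with $|h_1|\le s/2$. Its values lie in $0\times\mathbf R^l$. For real $a$ and $|t|\le s/2$, put
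$$w_s(a,t)=\frac{\int_{-s}^te^{av}\,dv}{\int_{-s}^se^{av}\,dv},\qquad w_{-s}=1-w_s .$$
These functions are continuous, both are at least $\frac14e^{-2s|a|}$, and
$$e^{as}w_s(a,t)+e^{-as}w_{-s}(a,t)=e^{at}.$$

For $p\in\{0\}^{d-l}\times\{-s,s\}^l\subseteq Q$, define a function on $F^{h_1}$ by
$$f_p(\beta,\nu)=\int\prod_{j>d-l}w_{p_j}\big(\beta_j,-h_1(x)_j\big)\,d\nu(x).$$
These functions are tame and add up to $\nu(X)$. By (6.4.i), after a reduction, $X$ has a clopen partition with $\nu(A_p)=f_p$. Let $k=p$ on $A_p$. Then
$$\int e^{\beta k}\,d\nu=\sum_pe^{\beta p}f_p=\int e^{-\beta h_1}\,d\nu=1 .$$
Since $k$ is locally constant and $Q$-valued, perturbing by $k$ preserves discreteness. So $h=h_1+k$ works when $s$ is small enough. $\square$

## 7. Classification

▶ In (7.1) and (7.2) we fix two discrete normalized systems and an isomorphism of bundles $\theta:F\to F'$.

**7.1. Definition.** A *matching* between flat castles $\mathcal C$ in $X$ and $\mathcal C'$ in $X'$ is a bijection $P\mapsto P'$ between their cells which takes towers onto towers, preserves the values of the cocycles on transitions, and satisfies $\mu(P)=\theta\mu(P')$ on $F$. We write $\tau'$ for the transition corresponding to $\tau$.

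**7.2. Lemma.** *Suppose that $\mathcal C$ and $\mathcal C'$ are matched, and let $\mathcal D$ be a flat refinement of $\mathcal C$. After a reduction of $X'$, there is a flat refinement $\mathcal D'$ of $\mathcal C'$, matched with $\mathcal D$, such that*
$$D'\subseteq P'\quad\text{and}\quad(\tau D)'=\tau'D', \tag{7.2.1}$$
*whenever $D$ is a cell of $\mathcal D$, $P\supseteq D$ is a cell of $\mathcal C$, and $\tau$ is a transition of $\mathcal C$ with domain $P$.*

*Proof.* Let $A$ be a base of $\mathcal C$, and let $D$ range over the cells of $\mathcal D$ inside $A$. Transport the functions $\mu(D)$ to $F'$ by means of $\theta$. They are tame by (2.3.iv), and they add up to the measure of $A'$. By (6.4.i), split $A'$ into clopen sets $D'$ with $\theta\mu(D')=\mu(D)$. Do this for every base, and define the remaining cells of $\mathcal D'$ by (7.2.1). Their measures are correct, because the cocycles take the same constant value on $\tau$ and $\tau'$.

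Now consider a tower of $\mathcal D$. Let $D_1,\dots,D_m$ be those of its cells which lie in bases of $\mathcal C$. Every cell of the tower is uniquely of the form $\tau D_j$, with $\tau$ a transition of $\mathcal C$. Let $q_j$ be the value of $c$ on the transition $D_1\to D_j$. Then
$$\theta\mu(D_j')=e^{\beta q_j}\,\theta\mu(D_1').$$
By (6.4.ii) there is a bisection from $D_1'$ onto $D_j'$ on which $c'$ equals $q_j$. We take the identity for $j=1$. Composing these bisections with the transitions of $\mathcal C'$ gives the corresponding tower of $\mathcal D'$. Only countably many reductions have been made. $\square$

**7.3. Theorem.** *Let $(X,R,c,F)$ and $(X',R',c',F')$ be normalized systems with the same group $\Lambda$. They are finitarily isomorphic if and only if the bundles $F$ and $F'$ are isomorphic.*

*More precisely, given $\varepsilon>0$, every isomorphism of bundles is implemented by a finitary isomorphism $(\varphi,h)$ with $|h|\le\varepsilon$. If $\Lambda$ is discrete, one may take $h=0$.*

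*Proof.* The "only if" part was noted after (2.4). Let $\theta$ be an isomorphism of bundles, and assume first that both systems are discrete.

The castles $\mathcal C_0=\{X\}$ and $\mathcal C_0'=\{X'\}$ are matched, because the systems are normalized. For odd $n$, use (4.3) and (3.2) to choose a flat refinement $\mathcal C_n$ of $\mathcal C_{n-1}$, with $S(\mathcal C_n)$ being $n$-good and with cells of diameter less than $2^{-n}$. Then obtain $\mathcal C_n'$ from (7.2). For even $n$, exchange the roles of the two systems. After all of the reductions involved, and those in (4.4), we have
$$R=\bigcup_nS(\mathcal C_n),\qquad R'=\bigcup_nS(\mathcal C_n').$$

Let $\Omega$ be the product over $n$ of the discrete sets of cells of $\mathcal C_n$. Let $\pi:X\to\Omega$ send a point to the sequence of cells containing it, and define $\pi':X'\to\Omega$ in the same way, using the matchings. The cells are clopen and their diameters tend to zero, so both maps are topological embeddings. Their images are Polish, hence $G_\delta$ in $\Omega$.

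The measures $\pi_*\mu$ and $\pi'_*\theta\mu$ agree on cylinders, so they are equal. Thus $\Omega_0=\pi(X)\cap\pi'(X')$ is a $G_\delta$ set of full measure for all of them. Put
$$X_0=\pi^{-1}(\Omega_0),\qquad X_0'=\pi'^{-1}(\Omega_0),\qquad\varphi=\pi'^{-1}\circ\pi:X_0\to X_0'.$$
Then $\varphi$ is a homeomorphism, and $\varphi_*\mu=\theta\mu$.

Let $x\in X_0$ lie in the domain of a transition $\tau$ of $\mathcal C_n$. For $m\ge n$, let $D_m$ be the cell of $\mathcal C_m$ containing $x$. Induction using (7.2.1) gives $(\tau D_m)'=\tau'D_m'$, so $\pi(\tau x)=\pi'(\tau'\varphi x)$. Hence
$$\tau x\in X_0\quad\text{and}\quad\varphi(\tau x)=\tau'\varphi(x).$$
The same holds with the two systems exchanged, so $X_0$ and $X_0'$ are invariant. The graphs of the transitions form open covers of $R$ and $R'$. It follows that $\varphi\times\varphi$ is a homeomorphism of the restricted relations which carries $c$ to $c'$. This settles the discrete case, with $h=0$.

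In general, use (6.5) to find $h_1$ and $h_2$, of norm at most $\varepsilon/2$, making the two systems discrete and normalized. Apply the discrete case to the isomorphism $e^{\beta h_1}\mu\mapsto e^{\beta h_2}\theta\mu$. If $\varphi$ is the resulting map, then $(\varphi,\,h_1-h_2\circ\varphi)$ implements $\theta$. $\square$

**7.4. Remark.** Some hypothesis like fullness is necessary, since finitary isomorphisms preserve the type of each ergodic solution. Equality of types is not enough, even for a single measure [6: Example 1.6].

## 8. DLR measures

Given a closed set $J\subseteq\mathbf R^d$, the *solution bundle over $J$* is the set of all $(\beta,\mu)$ such that $\beta\in J$ and $\mu$ is a $\beta$-solution of mass one.

**8.1. Proposition.** *Suppose that $X$ is compact and $R$ is minimal. Then the solution bundle over $J$ satisfies (2.3.i), (2.3.iii) and (2.3.iv). Its fibers are convex, and their extreme points are ergodic.*

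*Proof.* Being a solution is a closed condition on $(\beta,\mu)$ and a linear condition on $\mu$. The restriction of a solution to an invariant set of positive measure is again a solution, so extreme points are ergodic.

If $U$ is open and nonempty, then $X=\gamma_1U\cup\dots\cup\gamma_nU$ for some $\gamma_i$. Hence $1\le ne^{M|\beta|}\mu(U)$, where $M=\max_i\|c_{\gamma_i}\|_\infty$. $\square$

A *lattice model* consists of a countably infinite group $G$, a finite alphabet $\mathcal A$, and a translation invariant interaction $(\Phi_B)$, indexed by the finite sets $B\subseteq G$, with values in $\mathbf R^d$ and with $\sum_{B\ni1}\|\Phi_B\|_\infty<\infty$. On $X=\mathcal A^G$, let $R$ relate the configurations which differ at finitely many sites, and put
$$c(x,y)=\sum_B\big(\Phi_B(y)-\Phi_B(x)\big).$$
This relation is minimal and approximately proper. Its probability $\beta$-solutions are the DLR measures of $\beta\Phi$, whether translation invariant or not [13]. The *energy group* of the model is the closed group generated by the values of $c$. We assume that it spans $\mathbf R^d$, and we take it as $\Lambda$.

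**8.2. Lemma.** *Every extreme DLR measure $\mu$ of a lattice model is full.*

*Proof.* By (A.1) it suffices to show that every value $t$ of $c$ is essential. Let $\eta>0$. By continuity there are a finite set $B$ and patterns $p,p'\in\mathcal A^B$ such that replacing $p$ by $p'$ always gives a value of $c$ within $\eta$ of $t$. The same holds for the translates of these patterns to any $gB$. By the DLR equations, the conditional probability of seeing $p$ on $gB$, given all other coordinates, is at least some $\kappa>0$ independent of $g$.

Given $E$ with $\mu(E)>0$, choose a cylinder $C$ with
$$\big(1+e^{|\beta|(|t|+\eta)}\big)\,\mu(C\setminus E)<\kappa\,\mu(C).$$
Choose $g$ so that $gB$ avoids the coordinates defining $C$. The replacement on $gB$ is defined on a subset of $C$ of measure at least $\kappa\mu(C)$, and it maps that subset into $C$. By the displayed inequality, it maps a non-null subset of $E$ into $E$. $\square$

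Together, (8.1), (8.2) and (7.3) give:

**8.3. Theorem.** *Consider two lattice models with the same energy group, and a nonempty closed set $J\subseteq\mathbf R^d$. The systems formed by all their DLR measures over $J$ are finitarily isomorphic if and only if the two bundles of DLR measures are isomorphic. If the energy group is discrete, the isomorphism can be chosen to preserve energy differences exactly.*

The groups $G$ and the alphabets may differ. Continuity of $\varphi$ means here that, on $X_0$, each coordinate of $\varphi(x)$ is determined by finitely many coordinates of $x$.

**8.4. Example.** If there is exactly one DLR measure for each $\beta\in J$, then the projection $F\to J$ is a continuous proper bijection, hence a homeomorphism. So all such models with a given energy group are finitarily isomorphic over $J$.

In particular, take $J=[0,\infty)$ and the Hamiltonians
$$-\sum_{\{i,j\}:\,|i-j|=1}x_ix_j-\sum_ix_i\ \text{ on }\{\pm1\}^{\mathbf Z^n},\qquad -\sum_ix_i\ \text{ on }\{\pm1\}^{\mathbf Z}.$$
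Both have energy group $2\mathbf Z$ and a unique DLR measure for each $\beta\ge0$ [12: Chapter 3]. So one invertible finitary code, not depending on $\beta$, preserves all energy differences and carries the Ising measure at every $\beta\ge0$ to independent spins with mean $\tanh\beta$.

The function $h$ cannot be omitted when $\Lambda=\mathbf R$. Independent spins with energy levels $\{0,1,\sqrt2\}$ and $\{0,1,\sqrt3\}$ have isomorphic bundles, but only the first cocycle takes the value $\sqrt2$.

**8.5. Example.** For $1<\alpha\le2$, consider the Dyson chain, that is, the Ising ferromagnet on $\mathbf Z$ with couplings $\kappa_\alpha|i-j|^{-\alpha}$. Choose $\kappa_\alpha$ so that the critical point is $\beta=1$, and take $J=[0,\infty)$. The energy group contains the numbers $4\kappa_\alpha n^{-\alpha}$, so it is $\mathbf R$.

Every DLR measure is translation invariant [13: Chapter 9], and is therefore a mixture of the plus and minus states [21: Theorem 1]. So the mean of $x_0$ identifies the bundle with
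$$\{(\beta,m):\ \beta\ge0,\ |m|\le m_\alpha(\beta)\},$$
where $m_\alpha$ is the spontaneous magnetization. This function vanishes for $\beta<1$, and it is positive and continuous for $\beta>1$ [21: Corollary 1]. It is continuous at $1$ when $\alpha<2$ [2], whereas $m_2(1)>0$ [1].

For $\alpha,\alpha'<2$, rescaling the fibers over $\beta>1$ by $m_{\alpha'}/m_\alpha$ thus gives an isomorphism of bundles. Hence all Dyson chains with $1<\alpha<2$ are finitarily isomorphic, and none of them is finitarily isomorphic to the chain with $\alpha=2$.

## 9. Stable classification

We now remove the fullness hypothesis. Fix $\Lambda$, and a finite set $\mathcal A\subseteq\Lambda$ which contains $0$ and generates a dense subgroup. Let $I$ be the lattice model of independent spins on $\mathbf Z$ in which the symbol $a\in\mathcal A$ has energy $a$. For each $\beta$ it has a unique DLR measure $p_\beta$, which is full by (8.2). The *stabilization* of $(X,R,c)$ is its product with $I$, equipped with the sum of the two cocycles.

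**9.1. Theorem.** *Let $(X,R,c)$ and $(X',R',c')$ satisfy (2.1) with the same $\Lambda$. Suppose that the spaces are compact, and that the relations are minimal and are hyperfinite for every quasi-invariant measure. Suppose that their solution bundles over a closed set $J$ are nonempty. Then these bundles are isomorphic if and only if the stabilizations, with their solution bundles over $J$, are finitarily isomorphic.*

*Proof.* Let $\nu$ be a $\beta$-solution for the stabilization. For each clopen $A\subseteq X$, the measure $\nu(A\times\cdot)$ is a multiple of $p_\beta$. So $\nu=\mu\otimes p_\beta$, where $\mu$ is a $\beta$-solution on $X$. Thus stabilization does not change the bundle.

Let $\mu$ be extreme, and consider an invariant function of the skew product on $X\times\mathcal A^{\mathbf Z}\times\Lambda$. Since $p_\beta$ is full, (A.1) shows that this function depends only on the first variable. Since $\mu$ is ergodic, it is constant. Hence $\mu\otimes p_\beta$ is full.

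The product relation is minimal and hyperfinite for these measures, so (8.1) and (7.3) apply. $\square$

**9.2. Remark.** The invariant takes many values. Let $K$ be a metrizable Choquet simplex, and let $F\subseteq\mathbf R^d\times K$ be any nonempty closed set whose nonempty fibers are faces of $K$. By [8], $K$ is the simplex of invariant measures of a minimal Cantor homeomorphism. Give its orbit relation the zero cocycle. The stabilization has solution bundle $\mathbf R^d\times K$, and the subset $F$ defines a normalized system. By (7.3), this is the only normalized system with group $\Lambda$ and bundle $F$, up to finitary isomorphism.

## 10. Renault–Deaconu groupoids and eigenmeasures

Let $(\Sigma,\sigma)$ be an irreducible one-sided Markov shift on a finite or countable alphabet. Let $f:\Sigma\to\mathbf R$ satisfy $\sum_{n\ge2}\mathrm{var}_nf<\infty$, where $\mathrm{var}_nf$ is the supremum of the oscillations of $f$ on cylinders of length $n$. Write $S_nf$ for the Birkhoff sums of $f$, and $L_{\beta f}$ for Ruelle's operator.

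**10.1. Hypothesis.** We assume that:

(a) the pairs $(S_nf(z),n)$, for $\sigma^nz=z$, generate a dense subgroup of $\mathbf R\times\mathbf Z$;

(b) for $\beta$ in a nonempty compact set $J\subseteq\mathbf R$, we are given a number $P(\beta)$ and a probability measure $\mu_\beta$, both continuous in $\beta$, with $L_{\beta f}^*\mu_\beta=e^{P(\beta)}\mu_\beta$;

(c) $\mu_\beta$-almost every point contains each symbol infinitely often.

Condition (c) holds for the conservative eigenmeasure of a recurrent potential, and $P$ is then the Gurevich pressure [24].

Let $X$ be the set of points of $\Sigma$ which are not eventually periodic. Over $X$, the Renault–Deaconu groupoid is an equivalence relation $R_\sigma$. It carries the cocycle
$$c(x,y)=\big(S_nf(x)-S_mf(y),\ m-n\big)\in\mathbf R\times\mathbf Z,\qquad\text{when }\sigma^nx=\sigma^my .$$
The eigenvalue equation says that $\mu_\beta$ is a solution for the parameter $(\beta,P(\beta))$. The kernel of the second coordinate is the tail relation $R_0$. Following [3], we equip it with the first coordinate of $c$, whose solutions are the DLR measures.

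**10.2. Lemma.** *The measures $\mu_\beta$, for $\beta\in J$, form a normalized system for $R_\sigma$ with $\Lambda=\mathbf R\times\mathbf Z$. They also form one for $R_0$ with $\Lambda=\mathbf R$.*

*Proof.* Fix $\mu=\mu_\beta$. By (c) and quasi-invariance, every nonempty cylinder has positive measure. We claim that, given $E\subseteq\Sigma$ with $\mu(E)>0$, a symbol $a$, and $\delta>0$, there is a word $w$ such that
$$E_w=\{y\in[a]:wy\in E\}\quad\text{satisfies}\quad\mu([a]\setminus E_w)<\delta. \tag{10.2.1}$$
By (c) and martingale convergence, $E$ has density arbitrarily close to one in cylinders of the form $[wa]$. The Jacobian of $y\mapsto wy$ varies on $[a]$ by a factor of at most $\exp(|\beta|\sum_{n\ge2}\mathrm{var}_nf)$. The claim follows.

Taking $E$ invariant shows that $\mu$ is ergodic. By (a), $\Sigma$ is not a single cycle, so $[a]$ contains two disjoint nonempty cylinders. Then (10.2.1) cannot hold for a singleton $E$ and all $\delta$. So $\mu$ has no atoms, and $\mu(X)=1$.

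Let $z=vvv\cdots$ be periodic, where the word $v$ has length $n$ and begins with $a$. For $y\in[v^ka]\cap X$ and any word $w$ which may precede $a$, we have
$$\big|c(wvy,wy)-(S_nf(z),-n)\big|\le2\sum_{j\ge kn+2}\mathrm{var}_jf .$$
Fix $k$ making this small. The Jacobian of $y\mapsto vy$ is bounded below on $[a]$. So, for small $\delta$ in (10.2.1), a non-null set of $y\in[v^ka]$ has both $y$ and $vy$ in $E_w$. Thus $(S_nf(z),-n)$ is an essential value. By (a) and (A.1), $\mu$ is full for $R_\sigma$.

In particular every $(t,0)$ is an essential value. The skew product by the second coordinate of $c$ is also ergodic, and restricting it to $X\times\{0\}$ shows that $R_0$ is ergodic. So $\mu$ is full for $R_0$.

Both relations are $\mu$-hyperfinite [5]. The remaining conditions follow from the compactness of $J$, continuity, and the positivity of $\mu_\beta$ on cylinders. $\square$

For a finite alphabet, (b) and (c) are automatic by Ruelle's operator theorem [26], with continuity following from uniqueness. In that case one may even take $J=\mathbf R$, because the covering argument in (8.1) gives (2.3.iv).

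**10.3. Theorem.** *Let $(\Sigma,f)$ and $(\Sigma',f')$ satisfy (10.1) with the same set $J$, where $J=\mathbf R$ is allowed if both alphabets are finite.*

*(i) The two systems given by the tail relations are always finitarily isomorphic.*

*(ii) The two systems given by the Renault–Deaconu groupoids are finitarily isomorphic if and only if $P=P'$ on $J$. In that case the isomorphism can be chosen to preserve the integer coordinate of the cocycle exactly.*

*Proof.* All nonempty fibers are single points. In (i), both bundles are copies of $J$. In (ii), they are copies of the graphs of $P$ and $P'$ in the parameter space $\mathbf R^2$. Now apply (7.3) with $\varepsilon<1$, which forces the integer coordinate of $h$ to vanish. $\square$

## A. Appendix: Standard facts from Ergodic Theory and Convexity

**A.1.** [25] Let $\mu$ be a non-atomic, ergodic, quasi-invariant measure, and let $c$ be a Borel cocycle into a second countable, locally compact abelian group $L$. The essential values form a closed subgroup of $L$, which is unchanged when a coboundary is added to $c$. This subgroup is all of $L$ if and only if the skew product on $X\times L$ is ergodic for the product of $\mu$ with Haar measure.

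**A.2.** (Farrell, Varadarajan; see [17: Theorem 3.3].) Suppose that a countable Borel equivalence relation has an invariant probability measure. Then there is a Borel map $z\mapsto e_z$ into the probability measures such that, for every ergodic invariant probability $m$, one has $e_z=m$ for $m$-almost every $z$.

**A.3.** [20] Each point of a metrizable compact convex set is the barycenter of a probability measure $\omega$ on the extreme points. For a measure $\mu$ in a fiber of $F$, this gives $\mu(E)=\int\nu(E)\,d\omega(\nu)$ for every Borel set $E$. Hence an inequality between two functions, each of which is of the form $\mu(E)$ or $\hat U$, or belongs to $\mathrm{Aff}(F)$, need only be checked at the extreme points of the fiber.

Also, on a compact convex set, a linear space of continuous affine functions which contains the constants and separates points is dense in the space of all continuous affine functions.

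**A.4.** (Dini.) On a compact space, suppose that an increasing sequence of lower semicontinuous functions has a limit strictly larger than a continuous function $g$. Then some term of the sequence is strictly larger than $g$. In particular, if closed sets $C_n\subseteq X$ decrease to a set which is null for every measure in $F_r$, then $\mu(C_n)\to0$ uniformly on $F_r$.

**A.5.** In a zero-dimensional separable metric space, disjoint closed sets are separated by a clopen set. Every bounded continuous function is therefore a uniform limit of locally constant functions with finite range. By the portmanteau theorem, finite measures carried by a Borel subset $X_0\subseteq X$ converge to such a measure on $X$ if and only if they do so on $X_0$.

**A.6.** (Minimax theorem [11].) Let $\mathcal B$ be a convex set and $K$ a compact metric space. Let $L:\mathcal B\times K\to\mathbf R$ be convex in the first variable and continuous in the second. Then
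$$\inf_{b\in\mathcal B}\ \max_{K}L(b,\cdot)=\max_\omega\ \inf_{b\in\mathcal B}\int L(b,\cdot)\,d\omega,$$
where $\omega$ ranges over the probability measures on $K$.
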